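\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\lp}{l_{\rm Pl}}

\begin{document}

\title{The longest delay in a duplication experiment\\ and the limits of black hole complementarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yeom argued that black hole complementarity fails if there are enough massless fields. We determine how many are needed. We use his model, spherically symmetric Einstein gravity with the $s$-wave stress tensor of $N$ fields, and allow any classical matter that obeys the null energy condition. For every interior, the Hawking partners blueshift an old message by a factor whose logarithm is, to leading order, at least $(12/N)(\sqrt{S_{\rm rad}^2+S^2}-S)$. Here $S$ is the entropy of the black hole and $S_{\rm rad}$ is the entropy radiated since the message was sent. We construct backreacted solutions that attain this bound. With a Planck cutoff, duplication at the Page time needs $N\simeq 6S/\ln S$ fields, and that many suffice. With the species cutoff, no $N$ suffices for a large black hole. For fixed $N$, even $N=1$, an observer can wait $\sqrt{(12/N)S\ln S}$ thermal times and still receive the message, and this is optimal. It is far longer than the scrambling time.
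\end{abstract}

\section{Introduction}

If a black hole returns information in its radiation, then a qubit that fell in seems to exist in two places. Black hole complementarity \cite{STU} accepts this, on the condition that nobody can examine both copies. The condition is a race. Alice falls in and sends her qubit in the outgoing direction. Bob waits until he can decode the qubit from the radiation, and then he follows her. So we ask: \textit{how long can Bob wait, if the interior is as favorable to him as the field equations permit?}

\paragraph{Counterexamples with many fields}

In a Schwarzschild black hole Bob loses by a wide margin if he waits for the Page time \cite{Page,ST}. The race is marginal if the black hole is old and he waits only for the scrambling time \cite{HP,SS}. An inner horizon may help him \cite{GeShen}. Yeom \cite{Yeom}, reporting work with collaborators \cite{YZ08,HHSY}, gave a regular black hole and a charged black hole in which Bob wins. The blueshift inside these black holes is exponentially large. It is made sub-Planckian by taking many massless fields, and the same device works for Schwarzschild.

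Later work estimated the number of fields \cite{YZ09,HLY}. It is $N\sim\exp M^2$ at the Page time, where $M$ is the mass before the large $N$ re-scaling. At the scrambling time the estimate is again marginal, $N\sim1$. Two-dimensional dilaton gravity has a different re-scaling and needs fewer fields \cite{KLY}. Dvali and Gomez \cite{DG} argued that many species lower the cutoff of gravity itself. The firewall argument \cite{AMPS} attacks complementarity in another way, without a meeting inside the black hole.

These estimates are sufficient conditions for particular geometries, and a better geometry might do without the exponential. For example, an inner horizon with zero surface gravity gives only a power-law blueshift \cite{CR22}. On such a fixed background the quantum stress tensor also grows only as a power \cite{McM,CR26}.

\paragraph{Duplication experiment}

We optimize over all spherical interiors, with backreaction. Set $G=c=1$ and $\hbar=\lp^2$. Let $r_0$ be the horizon radius when Bob enters, let $\kappa$ be the surface gravity, and let $\ell_c$ be the shortest length that the experiment may use. Define
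\begin{equation}\label{defs}
P=\frac{N\hbar}{12\pi},\qquad R=\frac{r_0^2}{P}=\frac{12S}{N},\qquad \Lambda=\ln\frac{r_0}{\ell_c},\qquad T=\int_{v_A}^{v_B}\kappa\,dv .
\end{equation}
Here $S=\pi r_0^2/\hbar$, and $v_A$, $v_B$ are the advanced times of Alice and Bob. Thus $T$ is the delay in thermal times. A quasi-stationary black hole in this model radiates entropy at the rate $N\kappa/12$ \cite{FPST}, so $S_{\rm rad}=NT/12$. For a message sent at formation, the Page condition $S_{\rm rad}\ge S$ is $T\ge R$.\footnote{Ref.~\cite{Yeom} and its companions wait until the area has halved. For free evaporation in this model that means $T=2R$, so our necessary conditions apply to that choice too.}

For Schwarzschild the longest delay is $T\simeq\Lambda$. We will prove that the longest delay over all interiors is
\[
T_{\max}\simeq\Lambda+\sqrt{\Lambda^2+2R\Lambda}.
\]
First we bound the delay for an arbitrary interior. Second, we build a black hole that reaches the bound.

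\section{Constructing the optimal counterexample}

\paragraph{Model and definitions}

As in \cite{Yeom,HHSY}, we solve $G_{\mu\nu}=8\pi(T^{\rm C}_{\mu\nu}+\langle T_{\mu\nu}\rangle)$, where $T^{\rm C}$ is classical matter. The quantum part is the two-dimensional Polyakov tensor \cite{DFU} divided by $4\pi r^2$. Write $ds^2=-e^{2\chi}dUdV+r^2d\Omega^2$, where $U$ and $V$ define the vacuum. Then
\begin{equation}\label{pol}
\langle T_{UU}\rangle=\frac{P(\chi_{UU}-\chi_U^2)}{4\pi r^2},\qquad
\langle T_{VV}\rangle=\frac{P(\chi_{VV}-\chi_V^2)}{4\pi r^2},\qquad
\langle T_{UV}\rangle=-\frac{P\chi_{UV}}{4\pi r^2},
\end{equation}
and the angular components vanish. The equations degenerate at $r^2=P$, so we use them only for $r^2>P$.

We call the outgoing ray $U=0$ the horizon. It need not be an event horizon; one may take the ray that meets the outer apparent horizon when Bob enters. On each ingoing ray choose an affine parameter $\lambda$ with $\lambda=0$ and $r'=-1$ at the horizon, where a prime means $\partial_\lambda$. Then
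\begin{equation}\label{metric}
ds^2=-F\,dv^2-2\,dv\,d\lambda+r^2d\Omega^2,\qquad F(v,0)=0,\qquad \kappa=-\tfrac12F'(v,0).
\end{equation}
Since $U$ is constant on outgoing rays, $\partial_vU=\frac12FU'$. Differentiating at $\lambda=0$ gives
\begin{equation}\label{redshift}
U'(v_B,0)=e^{-T}\,U'(v_A,0).
\end{equation}

Put $\psi=(U')^{-1/2}$. On an ingoing ray $d\lambda/dU\propto e^{2\chi}$, so $\psi\propto e^\chi$, and (\ref{pol}) gives $\langle T_{\lambda\lambda}\rangle=P\psi''/(4\pi r^2\psi)$. The Raychaudhuri equation becomes
\begin{equation}\label{ray}
rr''=-P\,\frac{\psi''}{\psi}-4\pi r^2T^{\rm C}_{\lambda\lambda}.
\end{equation}

Bob's copy travels along the ray $v=v_B$. We make three assumptions on this ray, and none on the rest of the interior.
\begin{itemize}
\item[(A1)] $T^{\rm C}_{\lambda\lambda}\ge0$.
\item[(A2)] $U$ is finite and $U'>0$, as for a collapse that starts in the vacuum. The functions $r$ and $\psi$ have locally Lipschitz first derivatives.
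\item[(A3)] At the horizon, $R>1$ and $r_0U''/U'\ge2-R$.
\end{itemize}
The last condition says that the ingoing quantum expansion at the horizon is at least half its classical value. It is mild: for Schwarzschild $r_0U''/U'=-2$.

Suppose that Alice's message lies in $U\ge U_A>0$. Causality keeps it there, whatever carries it. Two lengths describe the experiment:
\begin{itemize}
\item $d=U_A/U'(v_A,0)$, the depth behind the horizon at which Alice starts the message;
\item $\ell$, the affine length of the part of Bob's ray that has $U\ge U_A$. The ray is followed until $r^2$ reaches $P$ or the space-time ends.
\end{itemize}
The whole message must fit into $\ell$, so it reaches Bob with frequency at least of order $1/\ell$. We call the experiment \textit{admissible} if $d\ge\ell_c$ and $\ell\ge\ell_c$.\footnote{This has an invariant meaning. A quantum that fits into $\ell$ meets an ingoing quantum of energy $\omega$ with squared center-of-mass energy at least of order $\hbar\omega/\ell$. For $\omega\sim\hbar/r_0$ the collision is sub-Planckian only if $\ell\gtrsim\lp^2/r_0$. This choice of $\ell_c$ corresponds to the energy criterion of \cite{ST,Yeom}. The frequency criterion of \cite{HP} is $\ell_c=\lp$, and the species criterion of \cite{DG} is $\ell_c\sim\sqrt P$.} By (\ref{redshift}), the delay and the depth combine into
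\begin{equation}\label{L}
L=\ln\frac{U_A}{r_0U'(v_B,0)}=T-\ln\frac{r_0}{d}.
\end{equation}

\paragraph{A bound for every interior}

To reach the message, Bob must cross the partners of the Hawking quanta emitted while he waited. If the partners are squeezed together, the message is squeezed with them. If they are spread out, their energy focuses Bob's ray. The following bound balances the two effects.

\begin{proposition}\label{p1}
Assume (A1)--(A3) and $L>0$. Then
\begin{equation}\label{bound}
\ell\le3r_0\exp\!\big(-b+\sqrt{2b}\,\big),\qquad b=\sqrt{L^2+R^2}-R .
\end{equation}
\end{proposition}

\begin{proof}
Let the ray end at $\lambda_e$. We may assume that it reaches $U_A$ at some $\lambda_A<\lambda_e$. Then $\ell=\lambda_e-\lambda_A$.

\textit{Step 1: focusing.} Define
\[
\varphi=\big(U+r_0U'(0)\big)\psi>0,\quad z=\ln\frac{\varphi}{\varphi(0)},\quad w=z',\quad \delta=\frac{P}{r^2}<1,\quad \Theta=\frac{r'}{r}+\delta w .
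\]
Because $U''\psi+2U'\psi'=0$, we have $\psi''/\psi=\varphi''/\varphi=w'+w^2$. Then (\ref{ray}) and (A1) give $r''/r\le-\delta(w'+w^2)$. Using $\delta'=-2\delta r'/r$, we find, almost everywhere,
\begin{equation}\label{focus}
\Theta'\le-\delta w^2-\Big(\frac{r'}{r}\Big)^2-2\delta w\frac{r'}{r}=-\Theta^2-\delta(1-\delta)w^2 .
\end{equation}
Initially $w(0)=1/r_0-U''/2U'$, so (A3) says that $\Theta(0)\le-1/2r_0$. Hence $\Theta$ stays negative. The function $D=-1/\Theta$ is positive and obeys $D'\le-1$. Therefore $\lambda_e$ is finite, and
\begin{equation}\label{rest}
\lambda_e-\lambda\le D(\lambda),\qquad D(0)\le2r_0 .
\end{equation}

\textit{Step 2: the cost of crossing partners.} Put $\sigma=r^2/2P$ and $a=1/(\delta D)>0$. The definition of $\Theta$ gives $\sigma'=-a-w$ and $-\delta w\ge r'/r$. For any $\tau>0$ we have $w^2/a\ge2\tau w-\tau^2a$. So (\ref{focus}) implies
\begin{align*}
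-(\ln D)'\ge(1-\delta)\frac{w^2}{a}
&\ge2\tau w-2\tau\delta w-\tau^2a\\
&\ge\mu z'+\tau^2\sigma'+2\tau\frac{r'}{r},\qquad \mu=2\tau+\tau^2 .
\end{align*}
We integrate from the horizon, using $\sigma(0)=R/2$, $\sigma>0$ and $r_0^2/r^2<R$. With (\ref{rest}) this gives
\begin{equation}\label{cost}
\lambda_e-\lambda\le2r_0\,e^{J-\mu z(\lambda)},\qquad J=\tfrac12\tau^2R+\tau\ln R .
\end{equation}

\textit{Step 3: the partners must be crossed.} From the definition of $\varphi$,
\[
\int_{\lambda_A}^{\lambda_e}e^{-2z}d\lambda
=r_0^2U'(0)\int_{\lambda_A}^{\lambda_e}\frac{U'\,d\lambda}{(U+r_0U'(0))^2}
\le\frac{r_0^2U'(0)}{U_A}=r_0e^{-L}.
\]
By (\ref{cost}), the integrand $e^{-2z}$ is at least $[(\lambda_e-\lambda)e^{-J}/2r_0]^{2/\mu}$. With $n=1+2/\mu$ we obtain
\[
\Big(\frac{\ell}{2r_0}\Big)^n\le\frac n2\,e^{2J/\mu-L}.
\]
Since $2(n/2)^{1/n}\le2e^{1/2e}<3$,
\begin{equation}\label{tau}
\ell\le3r_0\exp\Big(-\frac{\mu L-\tau^2R}{\mu+2}+\frac{2\tau\ln R}{\mu+2}\Big).
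\end{equation}

\textit{Step 4: the choice of $\tau$.} Let $E=\sqrt{L^2+R^2}$ and choose $1+\tau=\nu=(E+L)/R$. Then
\[
\mu=\frac{2\nu L}{R},\qquad \mu+2=\frac{2\nu E}{R},\qquad \tau^2=\frac{2\nu b}{R},\qquad \frac1\nu=\frac{E-L}{R}.
\]
As $L^2=b(E+R)$, the first fraction in (\ref{tau}) equals $(L^2-Rb)/E=b$. Also
\[
\frac{2\tau}{\mu+2}=\frac{L-b}{E}\le\frac LE\le\sqrt{\frac{2b}{R}} .
\]
Since $\ln R\le\sqrt R$, the second fraction is at most $\sqrt{2b}$.
\end{proof}

Up to a constant, $Nz/6$ is the entanglement entropy of the outgoing modes on a segment of the ray \cite{FPST,Wall11}, and $N\sigma/6$ is the area entropy. Thus $\Theta$ is half the quantum expansion, and (\ref{focus}) is an instance of quantum focusing \cite{StTh,BFLW}. Inequalities of the form $\Theta'\le-\Theta^2$ have been discussed in \cite{FR}. Quantum singularity theorems use focusing to show that such rays must end \cite{Wall10,BSM}, and \cite{BSM} treats charged black holes after the Page time. The new step here is to keep the last term of (\ref{focus}), which acts like a shear, and to extract the exact exponent $b$ from it.

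\paragraph{A black hole that saturates the bound}

We take a stationary black hole that is fed with classical radiation at exactly the Hawking rate. Such black holes were used in \cite{Lowe,StTh}. The interior approaches an inner horizon of surface gravity $\alpha\kappa$, with $\alpha<1$. Near an inner horizon the quantum flux is known to be proportional to $\kappa^2(1-\alpha^2)$ and to make $r$ drift \cite{BD,ZLO}. We choose $\alpha$ so that this drift uses up almost all of the area just as Bob meets the message.

In this paragraph $r_0=1$, so $P=1/R$. We write $C_\epsilon$ for constants that depend only on $\epsilon$.

\begin{proposition}\label{p2}
For every sufficiently small $\epsilon>0$ there is a $K$ with the following property. Whenever $K\le X\le R/2$, the semi-classical equations have a stationary solution that obeys (A1)--(A3), and an experiment in it with
\begin{equation}\label{ach}
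d=e^{-X},\qquad \ell\ge\frac\epsilon4e^{-X},\qquad T=X+(1-10\epsilon)\sqrt{X^2+2RX}.
\end{equation}
The classical matter obeys the null and weak energy conditions. It also obeys the dominant energy condition if $\epsilon e^{-X}\ge6\sqrt P$. For observers falling radially with unit Killing energy, all curvature components are at most $C_\epsilon e^{2X}$, and the message can be a wave packet whose frequency stays below $C_\epsilon e^{X}$.
\end{proposition}

\begin{proof}
\textit{Step 1: the field equations.} Let $F$ and $r$ in (\ref{metric}) depend only on $\lambda$. Take the Unruh state, defined by $V=v$ and
\[
U=e^{-\kappa v}W(\lambda),\qquad \frac{W'}{W}=-\frac{2\kappa}{F},\qquad W(0)=0,\quad W'(0)=1 .
\]
Then $\psi'/\psi=(F'+2\kappa)/2F$, and
\begin{equation}\label{Q}
Q\equiv\frac{\psi''}{\psi}=\frac{2FF''-F'^2+4\kappa^2}{4F^2}.
\end{equation}
The numerator vanishes at $\lambda=0$ and has derivative $2FF'''$. So $Q$ is regular at the horizon. Given $F$, we define $r$ by
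\begin{equation}\label{ode}
rr''=-PQ,\qquad r(0)=1,\qquad r'(0)=-1 .
\end{equation}

With $u=-\kappa^{-1}\ln|U|$, the two-dimensional metric is $g^{(2)}=-F\,du\,dv$. Equation (\ref{pol}) gives
\[
8\pi r^2\langle T_{uu}\rangle=\tfrac12PF^2Q,\qquad
8\pi r^2\langle T_{vv}\rangle=\tfrac12P(F^2Q-\kappa^2),\qquad
8\pi r^2\langle T^a{}_a\rangle=-PF'',
\]
where $a$ runs over $u,v$. The Einstein tensor has
\[
G_{uu}=G_{vv}=-\frac{F^2r''}{2r},\qquad G^a{}_a=\frac{2(Frr')'-2}{r^2},\qquad G^\theta{}_\theta=\frac{(Fr')'}{r}+\frac{F''}{2}.
\]
So all the field equations hold with
\begin{equation}\label{matter}
T^{\rm C}=\frac{P\kappa^2}{16\pi r^2}\,dv^2-\rho\,g^{(2)}+p\,r^2d\Omega^2,
\end{equation}
where
\begin{align}
8\pi r^2(\rho+p)&=1-Fr'^2+\tfrac12(r^2-P)F'',\label{plus}\\
8\pi r^2(\rho-p)&=1-Fr'^2-2r(Fr')'-\tfrac12(r^2+P)F''.\label{minus}
\end{align}
The first term of (\ref{matter}) is the feeding radiation, a null dust of positive energy. It is conserved, as is $\langle T\rangle$. Hence
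\begin{equation}\label{cons}
\rho'=-2(\rho+p)\,r'/r .
\end{equation}
Assumption (A1) holds with equality. The weak and null conditions hold if $\rho\ge0$ and $\rho+p\ge0$. The dominant condition holds if $\rho\pm p\ge0$.

\textit{Step 2: the choice of $F$.} Set $\kappa=\epsilon$ and
\[
\theta=1-14\epsilon,\qquad \frac1{\alpha^2}=1+\frac{2\theta R}{X+1},\qquad m=2\alpha\epsilon,\qquad s_0=\frac\epsilon2 .
\]
For small $\epsilon$ and large $K$, the range $K\le X\le R/2$ gives
\begin{equation}\label{small}
2\alpha\le0.95,\qquad P/\alpha^2\le3/X .
\end{equation}

\textit{Region I} is $-1/\epsilon\le\lambda\le\lambda_1=2\epsilon$. It contains the horizon and a large exterior cavity. There we take $F=f(1-\lambda)$, with
\[
f(y)=1-\frac{1+c}{y}+\frac{c}{y^{3/2}},\qquad c=2-4\epsilon .
\]
This has $f(1)=0$, $f'(1)=2\epsilon$ and $f''(1)=\frac32-7\epsilon$. In particular $U''/U'=F''/2\kappa>0$ at the horizon, so (A3) holds. For $P=0$ and $r=y$, this is an asymptotically flat black hole with $16\pi\rho=c\,r^{-7/2}$ and $p=\frac34\rho$.

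Write $H=-F$. At $\lambda_1$ we have $H=H_1=\epsilon^2(1+O(\epsilon))$ and $-H'=h=\epsilon(1+O(\epsilon))$. For $\lambda\ge\lambda_1$ we take
\begin{equation}\label{tail}
H=ms+\frac\eta2\max(s-s_0,0)^2,\qquad s=\lambda_1+g+s_0-\lambda,
\end{equation}
with
\[
g=\frac{2(H_1-ms_0)}{h+m},\qquad \eta=\frac{h^2-m^2}{2(H_1-ms_0)} .
\]
These values make $H$ and $H'$ continuous. By (\ref{small}), $0<g<3\epsilon$ and $0<\eta<1$ for small $\epsilon$. \textit{Region II} is the part of (\ref{tail}) with $s\ge s_0$. \textit{Region III} is the part with $s\le s_0$, where we use
\[
x=\ln(s_0/s),\qquad 0\le x\le X+1 .
\]
The metric will be piecewise smooth with Lipschitz first derivatives, so there are no shells.

\textit{Step 3: the area.} In region I, $|Q|\le C_\epsilon$. In region II, $H\ge ms_0=\alpha\epsilon^2$, so $|Q|\le C_\epsilon/\alpha^2$. By (\ref{ode}) and (\ref{small}), in these two regions $r-(1-\lambda)$ and its first two derivatives are at most $C_\epsilon/X$ in size. Put $q=-r'$. For large $K$, region III therefore starts with $r^2\ge1-11\epsilon$ and $0<q\le2$.

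In region III, $H=ms$, and (\ref{ode}) reads
\[
rq'=\frac{\beta}{s^2},\qquad \beta=\frac P4\Big(\frac1{\alpha^2}-1\Big)=\frac{\theta}{2(X+1)} .
\]
Thus $q>0$ and $r\le1$. The quantity $Y=qs=-dr/dx$ obeys $dY/dx+Y=\beta/r$, with $Y(0)\le\epsilon$. Since $r$ decreases, integration gives $Y\le\epsilon e^{-x}+\beta/r$. Hence $-d(r^2)/dx\le2\epsilon e^{-x}+2\beta$, and
\[
r^2\ge1-13\epsilon-2\beta x\ge\epsilon>P\qquad(0\le x\le X+1).
\]
So the solution exists throughout region III, and $Y\le1$ there for large $K$.

\textit{Step 4: the energy conditions.} In region I, $\rho$ and $p$ differ from their values at $P=0$ by at most $C_\epsilon/X$. So $\rho>|p|$ for large $K$.

In regions II and III we have $H>0$, $H'<0$, $q>0$, $r\le1$ and $-1<F''\le0$. Then (\ref{plus}) is at least $\frac12$. Equation (\ref{minus}) gives
\[
8\pi r^2(\rho-p)\ge1-2rHq' .
\]
In region II the right side is at least $1-C_\epsilon/X>0$. In region III it equals $1-2m\beta/s$, and $2m\beta\le\epsilon P/\alpha\le\sqrt P$ by (\ref{small}). So the dominant condition holds wherever $s\ge\sqrt P$. This covers all of region III if $\epsilon e^{-X}\ge6\sqrt P$. For large $K$ it always covers the start of region III. Thus $\rho>0$ there, and $\rho$ increases afterwards by (\ref{cons}). This proves the weak condition.

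\textit{Step 5: the experiment.} On $[0,\lambda_1]$ the function $H$ is concave, so $H\le2\kappa\lambda$ and $W\ge\lambda$. Hence $W\ge2\epsilon$ at the start of region III. In that region $d\ln W/dx=2\kappa/m=1/\alpha$. For small $\epsilon$ and large $K$,
\[
\ln W\big|_{x=X}\ge\frac X\alpha+\ln2\epsilon
\ge\sqrt{\frac{\theta X}{X+1}}\,\sqrt{X^2+2RX}+\ln2\epsilon
\ge(1-10\epsilon)\sqrt{X^2+2RX}.
\]
Take $v_A=0$, $U_A=d=e^{-X}$ and $\kappa v_B=T$ as in (\ref{ach}). Bob's ray meets $U_A$ where $\ln W=T-X$, which is no later than $x=X$. Therefore $\ell\ge s_0(e^{-X}-e^{-X-1})\ge\epsilon e^{-X}/4$.

\textit{Step 6: curvature and frequency.} A radial observer with unit Killing energy has $\dot\lambda=\sqrt{1-F}$ and $\dot v=1/(1+\dot\lambda)$. His frame differs from the null frame $(\partial_\lambda,\ \partial_v-\frac12F\partial_\lambda)$ by a bounded boost. In the null frame, the curvature components are linear combinations of
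\[
F'',\qquad \frac{1-Fr'^2}{r^2},\qquad \frac{(Fr')'}{r},\qquad \frac{r''}{r},\qquad \frac{F^2r''}{r}.
\]
By Step 3 these are at most $C_\epsilon$ in regions I and II. In region III they are at most $C_\epsilon/s^2\le C_\epsilon e^{2X}$.

Let the message be a smooth packet in the variable $\alpha\ln(U/U_A)\in[0,1]$. On Bob's ray it ends no later than $x=X+1$. Inside the horizon $|\dot u|=(1+\dot\lambda)/H\le3/H$, so the observed frequency is at most of order $\alpha\kappa/H$. In regions II and III this is at most $1/2s\le C_\epsilon e^X$. In region I we have $H\ge\epsilon\lambda/3$ and $d\le W\le C_\epsilon\lambda$ on the packet. So there too the frequency is at most $C_\epsilon e^X$.
\end{proof}

The second part of (\ref{matter}) has a Lagrangian. The radius is monotonic, so $\rho$ is a function of the invariant $\mathcal F=g_m^2/2r^4$ of a magnetic monopole of charge $g_m$. By (\ref{cons}), the nonlinear electrodynamics $\mathcal L=-\rho(\mathcal F)$ has exactly this stress tensor. This is a standard way to source regular black holes \cite{Bron}.

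\paragraph{The longest delay}

Let $T_{\max}(R,\Lambda)$ be the supremum of $T$ over all solutions that obey (A1)--(A3) and all admissible experiments in them.

\begin{theorem}
As $\Lambda\to\infty$, uniformly in $R\ge2\Lambda$,
\begin{equation}\label{main}
T_{\max}(R,\Lambda)=(1+o(1))\Big(\Lambda+\sqrt{\Lambda^2+2R\Lambda}\Big).
\end{equation}
The upper bound holds for all $R>1$. The lower bound is reached with matter that obeys the weak energy condition, with frequencies $o(1/\ell_c)$, and with curvatures $o(1/\ell_c^2)$. If $\sqrt P/\ell_c$ stays bounded, the matter also obeys the dominant energy condition.
\end{theorem}

\begin{proof}
In an admissible experiment $T\le L+\Lambda$ by (\ref{L}). If $L\le0$ there is nothing more to prove. If $L>0$, Proposition \ref{p1} and $\ell\ge\ell_c$ give
\begin{equation}\label{adm}
b-\sqrt{2b}\le\Lambda+\ln3 .
\end{equation}
So $b\le\Lambda+O(\sqrt\Lambda)$. Since $L=\sqrt{b^2+2Rb}$, the upper bound follows.

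For the lower bound, fix a small $\epsilon$ and apply Proposition \ref{p2} with $X=(1-\epsilon)\Lambda$. For large $\Lambda$ the experiment is admissible, and $T\ge(1-11\epsilon)(\Lambda+\sqrt{\Lambda^2+2R\Lambda})$. In units of the cutoff, frequencies are at most $C_\epsilon e^{-\epsilon\Lambda}$ and curvatures are at most $C_\epsilon e^{-2\epsilon\Lambda}$. If $\sqrt P/\ell_c$ is bounded, then $\epsilon e^{-X}\ge6\sqrt P$ for large $\Lambda$. Finally, let $\epsilon\to0$ slowly.
\end{proof}

\paragraph{Assumptions of the bound and of the counterexample}

Both propositions are statements about the $s$-wave model of \cite{Yeom,HHSY}. We do not claim them for the full four-dimensional stress tensor, for rotating black holes, or for modified gravity.

The bound uses one field equation on one ray. It therefore covers evaporating and accreting black holes, charged matter, and false vacuum cores. For a timelike Bob, it applies to the ingoing ray through the event where he meets the message, with $T$ and $R$ evaluated on that ray.

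The counterexample includes the full backreaction of (\ref{pol}), but Alice, Bob and the message are test systems. It covers the region in which the experiment takes place, and does not describe the formation of the black hole or a regular center. Its matter is tuned to $R$ and $X$, and we make no claim about stability. Like earlier duplication experiments, it takes from the postulates of complementarity that Bob's decoding does not disturb the interior copy.

\section{Implications and perspectives}

\paragraph{How many fields are needed at the Page time?}

The right side of (\ref{main}) equals $R$ at $R=4\Lambda$. So the threshold for duplication at the Page time is $R=(4+o(1))\Lambda$. For the Planck cutoff, $\Lambda=\frac12\ln(S/\pi)$, and the least number of fields is
\begin{equation}\label{Nmin}
N_{\min}=(6+o(1))\,\frac{S}{\ln S}.
\end{equation}
The optimal black hole at this threshold has $\alpha\to1/3$. For $\ell_c=\lp^2/r_0$, the constant $6$ becomes $3$.

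The re-scaling of \cite{Yeom} holds $R$ fixed while $N$ grows, and $R$ is proportional to the $M^2$ of that paper. In these variables, (\ref{Nmin}) reads
\[
\ln N_{\min}=\big(\tfrac12+o(1)\big)R .
\]
In the Schwarzschild geometry, $W=\lambda e^{-\lambda/r_0}<r_0$. Hence $L<0$ and $T<\Lambda$, which requires $\ln N\ge(2+o(1))R$. Thus, \textit{the best interior reduces the exponential number of fields to its fourth root, and no interior does better.}

With the species cutoff $\ell_c=\sqrt P$, large $N$ does not help at all. Here $\Lambda=\frac12\ln R$. Suppose that $R\ge25$ and $T\ge R$. Then $L\ge R-\Lambda$, so
\[
b\ge\frac{L+R}{\sqrt2}-R\ge0.36R\ge9 .
\]
Hence $b-\sqrt{2b}\ge b/2\ge0.18R$. But $\Lambda+\ln3\le0.11R$, which contradicts (\ref{adm}). So under (A1)--(A3), \textit{if $r_0\ge5\sqrt P$, there is no duplication at the Page time below the species scale, for any $N$.}

\paragraph{Duplication without many fields}

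Now fix $N$ and let $S\to\infty$, with $\ell_c=\lp$ or $\sqrt P$. Then (\ref{main}) gives
\begin{equation}\label{fixed}
T_{\max}=(1+o(1))\sqrt{\frac{12\,S\ln S}{N}} .
\end{equation}
This delay is reached with matter that obeys the dominant energy condition, and with curvature and signal frequency far below the cutoff. At fixed $\kappa r_0$ it is a time of order $M^2\sqrt{\ln M}$ in Planck units, for a black hole of mass $M$. It lies between the scrambling time $M\ln M$ and the Page time $M^3$.

According to \cite{HP,SS}, an old black hole returns a qubit after $T=O(\ln S)$. If so, \textit{a single massless field is enough for a counterexample to black hole complementarity}. The counterexample is not marginal. It survives if retention and decoding together take $\sqrt S$ thermal times, so it does not depend on the coefficient of the scrambling time or on fast decoding. Conversely, if they take longer than (\ref{fixed}), no interior in this model lets Bob see both copies.

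\paragraph{Perspectives}

Three questions remain open.
\begin{itemize}
\item \textit{Degenerate inner horizons.} For $L\ll R$ the exponent is $b\simeq L^2/2R$. In Einstein gravity under (A1)--(A3), the mild growth found on fixed backgrounds \cite{CR22,CR26} must therefore give way to faster growth after about $\sqrt{R\ln R}$ thermal times. Does this also happen in the modified theories that have regular black holes as vacuum solutions?
\item \textit{Higher partial waves.} Does the exponent $b$ survive with the full four-dimensional stress tensor?
\item \textit{Formation.} Can a delay of order (\ref{fixed}) be reached in a black hole that forms from regular data, in a theory that is not tuned to its mass?
\end{itemize}

\end{document}
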